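\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Con}[Thm]{Construction}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\pr}{pr}

\title{\textsc{A short proof that some varieties cannot\\ be dominated by one that lifts}}
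\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of van Dobben de Bruyn's theorem that a sufficiently general divisor in the cube of a supersingular curve of genus $g \geq 2$ is not rationally dominated by any smooth proper variety that lifts to characteristic $0$. The proof lifts no morphism or line bundle and uses no fundamental groups. It shows that the cohomology ring of a dominating variety is not that of a smooth proper complex variety, nor that of a compact K\"ahler manifold.
\end{abstract}

\section*{Introduction}

A smooth proper variety over a field of characteristic $p>0$ \emph{lifts} to characteristic $0$ if it is the special fibre of a flat proper scheme over a DVR whose fraction field has characteristic $0$. The first varieties without a lift were found by Serre \cite{Ser}. They are quotients of complete intersections, so the failure disappears on a cover. One may wonder whether it always does.

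\begin{question}\label{Q main}
Is every smooth proper variety over $\bar\F_p$ the image of a smooth proper variety that lifts to characteristic $0$?
\end{question}

Van Dobben de Bruyn \cite{vDdB21} showed that the answer is no. We give a short proof of his theorem, in the following form.

\begin{thm}\label{thm intro}
Let $C$ be a supersingular curve of genus $g \geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $r \geq 3$. There is a nonempty Zariski open $U \subseteq \NS(C^r)\otimes\Q$ with the following property. If $\mathscr L$ is very ample with class in $U$, if $n \geq 1$, and if $X \in |\mathscr L^{\otimes n}|$ is general, then no smooth proper variety $Y$ with a dominant rational map $Y \dashrightarrow X$ lifts to characteristic $0$.
\end{thm}

The case $k = \bar\F_p$, $r=3$, $n \gg 0$ is \cite[Thm.~1]{vDdB21}. Theorem~\ref{Thm main} below also contains the more precise statement \cite[Thm.~6.3]{vDdB21}, and adds that the ring $H^*_{\text{\'et}}(Y,\Q_\ell)$ alone rules out a lift.

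We know of two earlier proofs, both by van Dobben de Bruyn. Both show that a fibration of $Y$ over a curve of genus $\geq 2$ lifts together with $Y$, up to Frobenius. The dissertation \cite{vDdB18} uses nonabelian Hodge theory for this. The article \cite{vDdB21} first derives a pro-$\ell$ refinement of the Siu--Beauville theorem from generic vanishing theory, and then applies Oda's good reduction criterion for curves. The contradiction is reached by specialising isogeny factors of Jacobians. The present proof needs none of these steps. It does not recover the two auxiliary results \cite[Thms.~2 and~3]{vDdB21}, which are of independent interest.

Our method comes from Voisin's solution of the Kodaira problem and from Deligne's variant of it \cite[\S\S2--3]{Voi}. There, the ring structure forces certain classes to have type $(1,1)$, their annihilators in $H^1$ are sub-Hodge structures, and these encode endomorphisms of a torus. Hu and Zhang \cite{HZ} recently adapted Voisin's blowups to construct varieties over $\bar\F_p$ whose $\ell$-adic cohomology ring has no $\Q$-form, and which therefore do not lift. These two papers compute the cohomology rings of explicit varieties. For Question~\ref{Q main} we have to treat an arbitrary $Y$ above $X$, most of whose cohomology is unknown.

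\subsection*{Outline of the proof}

Write $H^*$ for $\ell$-adic cohomology with scalars extended to $\CC$. A lift of $Y$ puts a Hodge decomposition on $H^*(Y)$. We retain only its Weil operator, which has the following property (see Lemma~\ref{Lem lift} and Theorem~\ref{Thm Weil}).

\begin{thm}\label{thm Weil}
Let $Y$ be a smooth proper variety over $k$ that lifts to characteristic $0$. Then the graded algebra $H^*(Y)$ has an automorphism $w$, with $w^2=-1$ on $H^1(Y)$, that preserves $\psi^*H^1(B)$ and is the identity on $\psi^*H^2(B)$ for every fibration $\psi\colon Y \to B$ over a curve of genus $\geq 2$.
\end{thm}

The reason is that the class $\eta$ of a fibre has type $(1,1)$, by a pointwise computation with holomorphic forms, and that $\psi^*H^1(B)$ is the annihilator of $\eta$ in $H^1(Y)$.

Now let $Y$ dominate $X \subseteq C^r$, and let $Y \to B_i \to C$ be the Stein factorisations of the $r$ projections. By Theorem~\ref{thm Weil}, $w$ acts on the cohomology of $Z=\prod B_i$. For general $X$, the inverse image of $X$ in $Z$ is irreducible. Its class $\lambda$ can then be read off, up to a scalar, from the kernel of $H^{2r-2}(Z) \to H^{2r-2}(Y)$, and it follows that $w$ fixes $\lambda$. Hence $w$ commutes with all composites of the correspondences contained in $\lambda$. Since $C$ is supersingular, we can arrange that these composites span $\End(H^1(C))$. So $w$ acts on $H^1(C) \subseteq H^1(B_1)$ by a scalar. This scalar has square $-1$ and preserves a symplectic form, which is absurd.

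\subsection*{Structure of the paper}

Section~\ref{Sec curves} proves Theorem~\ref{thm Weil}. Section~\ref{Sec classes} chooses the line bundle and Section~\ref{Sec stably} chooses the divisor. Section~\ref{Sec main} proves Theorem~\ref{thm intro}.

The examples are those of \cite{vDdB21}. So are the algebra of loops in Definition~\ref{Def E}, the notion of a stably irreducible divisor, and its use to control the Stein factorisations. Sections~\ref{Sec classes} and~\ref{Sec stably} are shortened versions of arguments in \cite[\S\S3--5]{vDdB21}, with full proofs. No result of that paper is assumed.

\subsection*{Notation}

The field $k$ is algebraically closed of characteristic $p>0$. Varieties are geometrically integral, and curves named $B$, $B_i$ or $C$ are smooth and projective. A \emph{fibration} is a proper morphism $\psi\colon Y \to B$ with $\psi_*\mathcal O_Y=\mathcal O_B$. A curve is \emph{supersingular} if its Jacobian is isogenous to a power of a supersingular elliptic curve; this agrees with the definition by slopes \cite[Thm.~4.2]{Oort}. A \emph{general} member of a linear system is one lying in a suitable dense open subset.

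Fix a prime $\ell \neq p$, an embedding $\Q_\ell \subseteq \CC$, and an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $k$. For a proper $k$-scheme $T$, put
\[
H^*(T)=H^*_{\text{\'et}}(T,\Q_\ell)\otimes_{\Q_\ell}\CC.
\]
For a curve $B$, we give $H^1(B)$ the symplectic form $\langle u,v\rangle=\int_B uv$. We freely use the K\"unneth formula, Poincar\'e duality and cycle classes \cite[Ch.~VI]{MilEC}.

\section{Cohomology of morphisms to curves}\label{Sec curves}

We first recover the cohomology of the base of a fibration from the class of a fibre. The positivity argument in the proof is classical; compare the treatment of $H^1$ in \cite[Appendix to \S2]{Kle}.

\begin{Lemma}\label{Lem annihilator}
Let $Y$ be a smooth proper variety over $k$, let $\psi\colon Y\to B$ be a fibration over a curve, and let $\eta\in H^2(Y)$ be the class of a fibre. Then $\psi^*\colon H^*(B)\to H^*(Y)$ is injective, and
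\[
\psi^*H^1(B)=\{u\in H^1(Y) \mid u\eta=0\}.
\]
\end{Lemma}

\begin{proof}
Injectivity follows by pulling back to the normalisation of a curve in $Y$ that dominates $B$. The inclusion $\subseteq$ holds because $H^3(B)=0$. For the converse, let $u\eta=0$. We may assume $d=\dim Y\geq 2$. By Chow's lemma, there is a birational morphism $\pi\colon Y'\to Y$ from a projective variety. Call an integral curve $D\subseteq Y'$ \emph{vertical} if it lies in a fibre $F$ of $\psi\pi$.

We claim that $u$ vanishes on the normalisation $\widetilde D$ of every vertical curve $D$. Choose hypersurface sections $S_1,\ldots,S_{d-2}$ of $Y'$ that contain $D$ and cut $F$ down to dimension $1$. Then $F\cdot S_1\cdots S_{d-2}$ is an effective $1$-cycle with $D$ as a component. Let $\Gamma$ be the disjoint union of the normalisations of its components, each repeated according to its multiplicity, and let $\nu\colon\Gamma\to Y$ be the natural map. For all $v\in H^1(Y)$ we have
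\[
\int_\Gamma \nu^*u\cdot\nu^*v=\int_{Y'}\pi^*(uv\eta)\,[S_1]\cdots[S_{d-2}]=0.
\]
By Kummer theory, $\nu^*H^1(Y)$ is spanned by the Tate module of an abelian subvariety $P\subseteq\Jac(\Gamma)$, namely the image of the Picard variety of $Y$. Up to sign, the cup product on $H^1(\Gamma)$ is the Weil pairing of the theta divisor \cite[Dualit\'e, \S3]{SGA}. This divisor class is ample on $P$, so the pairing is nondegenerate on $\nu^*H^1(Y)$ \cite[\S20]{Mum}. Hence $\nu^*u=0$, which proves the claim.

Let $N\subseteq\Alb(Y)$ be the abelian subvariety generated by the images of the $\Jac(\widetilde D)$ for $D$ vertical; finitely many of them suffice. By the claim, $u\in H^1(Y)=H^1(\Alb(Y))$ vanishes on $N$. So $u$ is pulled back along the map
\[
a\colon Y\to A=\Alb(Y)/N.
\]
As $a\pi$ contracts all vertical curves, $a$ has finite image on each closed fibre of $\psi$. Thus the image of $(\psi,a)\colon Y\to B\times A$ is finite over $B$, and it maps isomorphically to $B$ since $\psi_*\mathcal O_Y=\mathcal O_B$. Therefore $a$ factors through $\psi$, and $u\in\psi^*H^1(B)$.
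\end{proof}

\begin{Def}\label{Def realisable}
A graded $\CC$-algebra is \emph{realisable} if it is isomorphic to $H^*(M,\CC)$, where $M$ is a compact K\"ahler manifold or a smooth proper complex variety.
\end{Def}

For such $M$ there is a Hodge decomposition $H^m(M,\CC)=\bigoplus_{a+b=m}H^{a,b}$. It is compatible with products, it satisfies $\overline{H^{a,b}}=H^{b,a}$, and $\bigoplus_a H^{a,0}$ is the algebra of global holomorphic forms. (For nonprojective varieties, see \cite[Prop.~5.3]{Del}.) This is all the Hodge theory we use. The link with lifting is standard:

\begin{Lemma}\label{Lem lift}
Let $Y$ be a smooth proper variety over a field $k'$ of characteristic $p$. If $Y$ lifts to characteristic $0$, then $H^*(Y_{\overline{k'}})$ is realisable.
\end{Lemma}

\begin{proof}
A lift is smooth, because its nonsmooth locus is proper over the DVR and misses the special fibre. By smooth and proper base change, its two geometric fibres have isomorphic cohomology rings. The geometric generic fibre descends to a countable algebraically closed field, which embeds in $\CC$. We conclude by invariance under extension of algebraically closed fields and comparison with singular cohomology \cite[VI.4.2, VI.4.3, III.3.12]{MilEC}.
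\end{proof}

\begin{Thm}\label{Thm Weil}
Let $Y$ be a smooth proper variety over $k$ such that $H^*(Y)$ is realisable. Then there is a graded algebra automorphism $w$ of $H^*(Y)$ such that
\begin{enumerate}
\item $w^2=-1$ on $H^1(Y)$;
\item for every fibration $\psi\colon Y\to B$ over a curve of genus $\geq 2$, the map $w$ preserves $\psi^*H^1(B)$ and is the identity on $\psi^*H^2(B)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Identify $H^*(Y)$ with $H^*(M,\CC)$, and let $w$ act on $H^{a,b}$ by $(\sqrt{-1})^{a-b}$. This is an algebra automorphism satisfying (1).

Let $\psi$ be as in (2), and view $H^*(B)$ as a subring of $H^*(M,\CC)$. The class $\eta$ of a fibre spans $H^2(B)$, and $uv=\langle u,v\rangle\eta$ for $u,v\in H^1(B)$. Taking components of type $(2,0)$ gives an equality of holomorphic $2$-forms
\begin{equation}\label{Eq forms}
u^{1,0}\wedge v^{1,0}=\langle u,v\rangle\,\eta^{2,0}.
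\end{equation}
Let $\xi,\xi'$ be holomorphic tangent vectors at a point of $M$. Since $\dim H^1(B)>2$, some nonzero $u\in H^1(B)$ satisfies $u^{1,0}(\xi)=u^{1,0}(\xi')=0$. Choose $v$ with $\langle u,v\rangle=1$. Then \eqref{Eq forms} gives $\eta^{2,0}(\xi,\xi')=0$. Hence $\eta^{2,0}=0$, and the same argument with antiholomorphic forms gives $\eta^{0,2}=0$.

Thus $w\eta=\eta$. So $w$ preserves the annihilator of $\eta$ in $H^1(Y)$, which is $H^1(B)$ by Lemma~\ref{Lem annihilator}.
\end{proof}

\begin{Rmk}
Passing from cup products to wedge products of holomorphic forms is also the first step in Catanese's topological form of the Castelnuovo--de Franchis theorem \cite{Cat}. That theorem goes on to construct a map from $M$ to a curve, which we do not need.
\end{Rmk}

\section{Divisor classes on products of curves}\label{Sec classes}

The following is a cohomological version of \cite[Def.~3.6]{vDdB21}.

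\begin{Def}\label{Def E}
Let $B_1,\ldots,B_r$ be curves over $k$, and let $\lambda\in H^2(\prod B_i)$. For $i\neq j$, write the K\"unneth component of $\lambda$ in $\pr_i^*H^1(B_i)\cdot\pr_j^*H^1(B_j)$ as $\sum_\alpha\pr_i^*a_\alpha\cdot\pr_j^*b_\alpha$, and define
\[
\lambda_{ij}\colon H^1(B_j)\to H^1(B_i),\qquad v\mapsto\sum_\alpha\langle b_\alpha,v\rangle\,a_\alpha.
\]
A \emph{loop} is a composite $\lambda_{1i_1}\lambda_{i_1i_2}\cdots\lambda_{i_m1}$ with $m\geq1$ and consecutive indices distinct. We denote by $E(\lambda)\subseteq\End(H^1(B_1))$ the linear span of the loops. It is closed under composition, and it does not change if $\lambda$ is multiplied by a nonzero scalar. For a line bundle $\mathscr L$, put $E(\mathscr L)=E(c_1(\mathscr L))$.
\end{Def}

\begin{Rmk}\label{Rmk formal}
Three properties can be read off from the formula for $\lambda_{ij}$.
\begin{enumerate}
\item The maps $\lambda_{ij}$ for $i<j$ can be prescribed arbitrarily. The map $\lambda_{ji}$ is the adjoint $\lambda_{ij}^\dagger$, that is, $\langle\lambda_{ij}v,u\rangle=\langle v,\lambda_{ji}u\rangle$.
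\item Let $f\colon\prod B_i\to C^r$ be a product of finite maps $f_i\colon B_i\to C$, and let $\mu\in H^2(C^r)$. Then $(f^*\mu)_{ij}=f_i^*\mu_{ij}f_{j,*}$. Since $f_{j,*}f_j^*=\deg(f_j)$, we get $E(f^*\mu)=f_1^*E(\mu)f_{1,*}$.
\item For each $i$, let $w_i$ be a graded algebra automorphism of $H^*(B_i)$ that is the identity on $H^2(B_i)$, so that it preserves $\langle-,-\rangle$. If $\bigotimes w_i$ fixes $\lambda$, then $\lambda_{ij}=w_i\lambda_{ij}w_j^{-1}$. In particular, $w_1$ commutes with every element of $E(\lambda)$.
\end{enumerate}
\end{Rmk}

The next proof follows the plan of \cite[\S4]{vDdB21}, with a different matrix. The idea of running through one triangle in both directions is credited there to Bhatt.

\begin{Prop}\label{Prop open}
Let $C$ be a supersingular curve over $k$ of genus $g\geq2$, let $V=H^1(C)$, and let $r\geq3$. Then
\[
U=\{\lambda\in\NS(C^r)\otimes\Q \mid E(\lambda)=\End(V)\}
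\]
is Zariski open and contains the class of a very ample line bundle.
\end{Prop}

\begin{proof}
Let $J=\Jac(C)$. The map $\End(J)\otimes\CC\to\End(V)$ is injective \cite[\S19, Thm.~3]{Mum}. By supersingularity both sides have dimension $4g^2$ \cite[\S22]{Mum}, so
\begin{equation}\label{Eq End}
\End(J)\otimes\CC=\End(V).
\end{equation}
Every endomorphism of $J$ is induced by a divisor on $C\times C$ \cite[Ch.~VII, Cor.~6.3]{CS}. Hence $\NS(C^r)\otimes\Q$ spans $H^2(C^r)$, and so has Zariski dense image in it. The condition $E(\lambda)=\End(V)$ says that some $4g^2$ loops are linearly independent, so it is Zariski open in $\lambda$. To see that $U\neq\varnothing$, it therefore suffices to find one $\lambda\in H^2(C^r)$ satisfying it.

Choose a basis $e_{\pm1},\ldots,e_{\pm g}$ of $V$ such that $\langle e_m,e_n\rangle\neq0$ exactly when $m+n=0$. Define $s,t\in\End(V)$ by
\[
se_m=me_m,\qquad \langle te_m,e_n\rangle=m-n.
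\]
Then $s^\dagger=-s$ and $t^\dagger=t$. Take $\lambda$ with $\lambda_{12}=t+s$ and $\lambda_{13}=\lambda_{23}=1$. The loops
\[
\lambda_{12}\lambda_{23}\lambda_{31}=t+s,\qquad \lambda_{13}\lambda_{32}\lambda_{21}=t-s
\]
show that $s,t\in E(\lambda)$. Let $\epsilon_{nm}$ be the matrix unit taking $e_m$ to $e_n$. The eigenvalues of $s$ are distinct and nonzero, so each $\epsilon_{mm}$ is a polynomial in $s$ without constant term, and lies in $E(\lambda)$. If $m+n\neq0$, then $\langle te_m,e_{-n}\rangle\neq0$, so $\epsilon_{nn}t\epsilon_{mm}$ is a nonzero multiple of $\epsilon_{nm}$. Finally, $\epsilon_{-m,m}=\epsilon_{-m,n}\epsilon_{nm}$ for any $n\neq\pm m$, and such an $n$ exists as $g\geq2$. Thus $E(\lambda)$ contains all matrix units.

The nonempty Zariski open $U$ meets the ample cone, and it is stable under nonzero scalars. So it contains a very ample class.
\end{proof}

\section{Stably irreducible divisors}\label{Sec stably}

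The divisor $X$ has to be chosen before $Y$, so we need a condition that accounts for all covers of $C$ at once.

\begin{Def}[{\cite[Def.~5.1]{vDdB21}}]
An effective divisor $X\subseteq C^r$ is \emph{stably irreducible} if $f^{-1}(X)$ is irreducible whenever $f\colon\prod B_i\to C^r$ is a product of finite maps of curves $f_i\colon B_i\to C$ over $k$.
\end{Def}

\begin{Rmk}\label{Rmk extension}
This property persists over any algebraically closed extension of $k$. Indeed, covers over the extension spread out over a $k$-variety. If the inverse image of $X$ is geometrically reducible over the generic point of this variety, then it is reducible over some $k$-point, by constructibility \cite[Thm.~9.7.7]{EGA}.
\end{Rmk}

\begin{Prop}\label{Prop stably}
Let $C$ be a curve over $k$ of genus $g\geq2$, let $r\geq3$, and let $\mathscr L$ be a very ample line bundle on $C^r$. Then a general $X\in|\mathscr L|$ is stably irreducible.
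\end{Prop}

\begin{proof}
A general $X$ has the following two properties.
\begin{enumerate}
\item Each projection $\pr_i\colon X\to C$ is smooth outside a finite set.
\item For $i\neq j$, no fibre of $(\pr_i,\pr_j)\colon C^r\to C^2$ is contained in $X$.
\end{enumerate}
For (1), passing through a point $z$ and being tangent there to the fibre of $\pr_i$ imposes $r$ independent conditions on a hyperplane, and $z$ moves in $r$ dimensions. For (2), a fibre is not contained in a line, so it imposes at least $3$ conditions, and the fibres move in $2$ dimensions.

Now let $f=\prod f_i$ be given, and put $X'=f^{-1}(X)$. Purely inseparable maps of curves are universal homeomorphisms, so we may assume that the $f_i$ are separable. Let $S\subseteq C$ be a finite set containing their branch points. Let $T\subseteq X$ consist of the points where some $\pr_i|_X$ is not smooth and the points with at least two coordinates in $S$. By (1) and (2), we have $\dim T\leq r-3$.

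If $x\in X'$ does not lie above $T$, then there is an index $i$ such that $f_j$ is \'etale at $x_j$ for all $j\neq i$. In the composite
\[
X'\to X\times_{\pr_i,C}B_i\to B_i,
\]
the first map is \'etale at $x$ and the second is smooth at the image of $x$. So $X'$ is smooth outside a closed subset of codimension $\geq2$. As a divisor in a smooth variety, it is then normal by Serre's criterion \cite[Prop.~II.8.23]{Har}. It is ample, hence connected \cite[Cor.~III.7.9]{Har}. Therefore it is irreducible.
\end{proof}

\section{Main construction}\label{Sec main}

\begin{Con}\label{Con main}
Let $C$ be a supersingular curve over $k$ of genus $g\geq2$, and let $r\geq3$. Such a curve exists for every $p$: take the Fermat curve of degree $q+1$, where $q\geq3$ is a power of $p$ \cite{SK}. Let $\mathscr L$ be any ample line bundle on $C^r$ with $E(\mathscr L)=\End(H^1(C))$, and let $X\in|\mathscr L|$ be any stably irreducible divisor. These exist by Propositions~\ref{Prop open} and~\ref{Prop stably}, and Bertini's theorem allows us to take $X$ smooth.
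\end{Con}

\begin{Thm}\label{Thm main}
Let $X$ be given by Construction~\ref{Con main}, let $k'$ be any extension field of $k$, and let $Y$ be a smooth proper $k'$-variety that rationally dominates $X_{k'}$. Then $H^*(Y_{\overline{k'}})$ is not realisable. In particular, $Y$ does not lift to characteristic $0$.
\end{Thm}

\begin{proof}
The second statement follows from the first by Lemma~\ref{Lem lift}. For the first, Remark~\ref{Rmk extension} lets us replace both $k$ and $k'$ by $\overline{k'}$.

A rational map from a smooth variety to an abelian variety is a morphism \cite[Ch.~V, Thm.~3.1]{CS}. Since $X\subseteq\Jac(C)^r$, we get a surjective morphism $Y\to X$. The ample divisor $X$ dominates each factor of $C^r$, so the projections $Y\to C$ have Stein factorisations
\[
Y\xrightarrow{\ \psi_i\ }B_i\xrightarrow{\ f_i\ }C,
\]
where $B_i$ is a curve of genus $\geq2$. Put $Z=\prod B_i$, let $\psi\colon Y\to Z$ and $f\colon Z\to C^r$ be the induced maps, and let $\lambda=c_1(f^*\mathscr L)\in H^2(Z)$.

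The reduced inverse image $X'$ of $X$ in $Z$ is irreducible by assumption. It contains $\psi(Y)$, which has dimension $r-1$, so $X'=\psi(Y)$. Moreover, $\lambda$ is a positive multiple of $[X']$. We deduce that
\begin{equation}\label{Eq kernel}
\ker\big(\psi^*\colon H^{2r-2}(Z)\to H^{2r-2}(Y)\big)=\{\alpha\in H^{2r-2}(Z) \mid \alpha\lambda=0\}.
\end{equation}
Indeed, $\int_{X'}\colon H^{2r-2}(X')\to\CC$ is an isomorphism, so the hyperplane on the right restricts to zero on $X'$, hence on $Y$. The kernel is no larger, because $\psi^*\lambda^{r-1}$ has positive degree on a subvariety of $Y$ mapping generically finitely onto $X'$.

Suppose that $H^*(Y)$ is realisable, and let $w$ be as in Theorem~\ref{Thm Weil}. It restricts to an automorphism $w_i$ of each subring $H^*(B_i)$, and $w_i$ is the identity on $H^2(B_i)$. The algebra automorphism $w_Z=\bigotimes w_i$ of $H^*(Z)$ satisfies $\psi^*w_Z=w\psi^*$, so it preserves the hyperplane \eqref{Eq kernel}. By Poincar\'e duality, $w_Z\lambda$ is a multiple of $\lambda$. The K\"unneth component of $\lambda$ in $H^2(B_1)$ is nonzero by ampleness, and $w_Z$ fixes it. Hence $w_Z\lambda=\lambda$.

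Write $V=H^1(C)$. By Remark~\ref{Rmk formal}(2) and (3), $w_1$ commutes with every element of
\[
E(\lambda)=f_1^*\End(V)f_{1,*}.
\]
Since $f_{1,*}$ is surjective, each line in $f_1^*V$ is the image of such an element, and is therefore preserved by $w_1$. So $w_1$ acts on $f_1^*V$ by a scalar $c$, and $c^2=-1$ by Theorem~\ref{Thm Weil}(1). But $w_1$ preserves $\langle-,-\rangle$, which is nonzero on $f_1^*V$. This forces $c^2=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm intro}]
Take $U$ as in Proposition~\ref{Prop open}. If $\mathscr L$ is very ample with class in $U$, then so is $\mathscr L^{\otimes n}$ for every $n\geq1$. A general $X\in|\mathscr L^{\otimes n}|$ is stably irreducible by Proposition~\ref{Prop stably}, so Theorem~\ref{Thm main} applies to it.
\end{proof}

\begin{Rmk}
The divisors of \cite[Constr.~6.1]{vDdB21} are stably irreducible members of $|\mathscr L^{\otimes n}|$, where $\mathscr L$ is very ample and its loops, viewed as endomorphisms of $J=\Jac(C)$, span $\End(J)\otimes\Q$. Up to sign, these endomorphisms act on $H^1(C)$ by the loops of Definition~\ref{Def E}, so \eqref{Eq End} gives $E(\mathscr L^{\otimes n})=\End(H^1(C))$. Thus Theorem~\ref{Thm main} covers every case of \cite[Thm.~6.3]{vDdB21}.
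\end{Rmk}

\begin{Rmk}
The proof of Theorem~\ref{Thm Weil} uses both holomorphic and antiholomorphic forms on a complex manifold. It therefore does not settle the variants of Question~\ref{Q main} for formal lifts and for lifts to $W_2(k)$ raised in \cite[Rmk.~6.6]{vDdB21}.
\end{Rmk}

\begin{thebibliography}{vDdB21}
\footnotesize

\bibitem[Cat91]{Cat} F.~\textsc{Catanese}, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}. Invent. Math. \textbf{104}, p.~263--289 (1991).

\bibitem[CS86]{CS} G.~\textsc{Cornell} and J.~H.~\textsc{Silverman} (eds.), \emph{Arithmetic geometry}. Springer, 1986. Chapters V (Abelian varieties) and VII (Jacobian varieties) by J.~S.~Milne.

\bibitem[Del68]{Del} P.~\textsc{Deligne}, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}. Publ. Math. IH\'ES \textbf{35}, p.~107--126 (1968).

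\bibitem[EGA IV$_3$]{EGA} A.~\textsc{Grothendieck}, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}. Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Har77]{Har} R.~\textsc{Hartshorne}, \emph{Algebraic geometry}. Graduate Texts in Mathematics \textbf{52}, 1977.

\bibitem[HZ26]{HZ} R.~\textsc{Hu} and S.~\textsc{Zhang}, \emph{Non-liftable varieties via \'etale cohomology rings}. arXiv:2607.18588 (2026).

\bibitem[Kle68]{Kle} S.~L.~\textsc{Kleiman}, \emph{Algebraic cycles and the Weil conjectures}. Dix expos\'es sur la cohomologie des sch\'emas, p.~359--386, 1968.

\bibitem[Mil80]{MilEC} J.~S.~\textsc{Milne}, \emph{\'Etale cohomology}. Princeton Mathematical Series \textbf{33}, 1980.

\bibitem[Mum70]{Mum} D.~\textsc{Mumford}, \emph{Abelian varieties}. Oxford University Press, 1970.

\bibitem[Oor74]{Oort} F.~\textsc{Oort}, \emph{Subvarieties of moduli spaces}. Invent. Math. \textbf{24}, p.~95--119 (1974).

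\bibitem[Ser61]{Ser} J.-P.~\textsc{Serre}, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}. Proc. Nat. Acad. Sci. U.S.A. \textbf{47}, p.~108--109 (1961).

\bibitem[SGA 4$\frac12$]{SGA} P.~\textsc{Deligne}, \emph{Cohomologie \'etale}. Lecture Notes in Mathematics \textbf{569}, 1977.

\bibitem[SK79]{SK} T.~\textsc{Shioda} and T.~\textsc{Katsura}, \emph{On Fermat varieties}. T\^ohoku Math. J. \textbf{31}, p.~97--115 (1979).

\bibitem[vDdB18]{vDdB18} R.~\textsc{van Dobben de Bruyn}, \emph{Dominating varieties by liftable ones}. PhD thesis, Columbia University, 2018.

\bibitem[vDdB21]{vDdB21} R.~\textsc{van Dobben de Bruyn}, \emph{A variety that cannot be dominated by one that lifts}. Duke Math. J. \textbf{170}, p.~1251--1289 (2021). Numbering follows arXiv:1902.07885.

\bibitem[Voi04]{Voi} C.~\textsc{Voisin}, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}. Invent. Math. \textbf{157}, p.~329--343 (2004).

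\end{thebibliography}
\end{document}
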